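# Sharp uniqueness and finite-time blow-up for Brenier's gradient flow of the Dirichlet integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenier proved that solutions of his gradient flow with two bounded derivatives and Lipschitz velocity are unique among dissipative solutions. For the Stokes flow we remove a full derivative: every $C^1$ solution is unique among dissipative solutions. For both the Stokes and Darcy flows we prove uniqueness under an exponential integrability condition, and we show by counterexample that its exponent is optimal. We also construct $C^{1,\alpha}$ solutions of the Stokes flow that blow up in finite time, in every dimension $d\ge2$.

## 1. Introduction

On $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, with $d\ge2$ and an integer $m\ge0$, consider
$$\partial_t\varphi+\operatorname{div}(\varphi v)=0,\qquad(-\Delta)^mv=-\mathbb P\operatorname{div}(\nabla\varphi\otimes\nabla\varphi).\tag{1}$$
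Here $\mathbb P$ is the Leray projection. The physical cases are $m=0$ (Darcy) and $m=1$ (Stokes). All velocities are divergence-free with zero mean. We write $(\nabla v)_{ij}=\partial_jv_i$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product.

Let $\varphi\in C_w([0,T];H^1)$ and $v\in L^2(0,T;H^m)$. The pair is a *weak solution* if it solves (1) in distributions. It is a *dissipative solution* [1] if it solves the transport equation and $G=\nabla\varphi$ satisfies
$$e^{-rt}\|G_t\|^2+\int_0^te^{-rs}\Big(\|\nabla^mv\|^2-\|\nabla^mz\|^2+\langle G\otimes G,\,rI+\nabla z+\nabla z^T\rangle\Big)ds\le\|G_0\|^2\tag{2}$$
for all $t$, all smooth velocities $z$, and all constants $r\ge0$ with $rI+\nabla z+\nabla z^T\ge0$. By mollification, (2) extends to $z\in L^\infty_tW^{1,\infty}_x$.

### Previous results

Brenier [1], following [2], showed that dissipative solutions exist globally. His main theorem says that they coincide with a smooth solution $(\psi,\omega)$ having the same datum. Its estimate depends on $\|\nabla^2\psi\|_\infty$ and $\|\nabla\omega\|_\infty$.

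For $d=2$, (1) is Moffatt's magnetic relaxation equation for $B=\nabla^\perp\varphi$. The following is known for that equation.

* Beekie, Friedlander and Vicol [3] proved local well-posedness in Sobolev spaces, and global regularity for $m>d/2+1$. They asked whether blow-up occurs for smaller $m$.
* Bae, Kwon and Shin [4] lowered the Sobolev index. They and Tan [5] proved global regularity for $m=d/2+1$.
* Tan [5] proved existence and uniqueness of weak solutions for $B_0\in L^2$ when $m>d/2+1$, and for $B_0\in L^{2+\varepsilon}$ when $m=d/2+1$.

For related Stokes–Oldroyd systems, Constantin and Sun [6] and Constantin [7] proved local well-posedness for Hölder continuous stresses. Their uniqueness compares two solutions that both have Lipschitz velocity.

I know of no earlier result for the Stokes flow that gives uniqueness among dissipative solutions without differentiability of $\nabla\psi$, and of no non-uniqueness or blow-up result for (1).

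### New results

For a weak solution $(\psi,\omega)$, set
$$\Theta=|\nabla^2\psi|^2+|\nabla\omega|\quad(m=0),\qquad\Theta=|\nabla\psi|^2+|\nabla\omega|+|\pi|\quad(m=1).$$
For $m=1$, $\pi$ is the mean-zero pressure, defined by
$$\operatorname{div}\Sigma=0,\qquad\Sigma=\nabla\omega-\nabla\psi\otimes\nabla\psi-\pi I.$$

**Theorem 1 (uniqueness).** *Let $(\psi,\omega)$ be a weak solution and $(\varphi,v)$ a dissipative solution on $[0,T]$, with $\varphi_0=\psi_0$.*

*(a) If $m\in\{0,1\}$ and $\operatorname{ess\,sup}_t\int e^{K\Theta}dx<\infty$ for some $K>0$, they coincide up to time $\min(T,c_dK)$. Here $c_d>0$ depends only on $d$.*

*(b) If $m=1$ and $\psi\in C([0,T];C^1)$, they coincide on $[0,T]$. If $\nabla\psi$ is only bounded, they coincide up to time $\min(T,c_d\|\nabla\psi\|_\infty^{-2})$.*

*(c) If $m\ge2$ and $\nabla\psi$ is bounded, they coincide on $[0,T]$.*

**Theorem 2 (sharpness).** *Let $m\in\{0,1\}$. There is a stationary weak solution $\psi=\psi(x_2)$, $\omega=0$, with*
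$$\int e^{K\Theta^\theta}dx<\infty\qquad\text{for all }K>0,\ 0<\theta<1,$$
*such that infinitely many dissipative solutions start from $\psi$ on every interval $[0,T]$. In particular, $\psi\in W^{2-m,p}$ for every $p<\infty$.*

**Theorem 3 (blow-up).** *Let $m=1$ and $d\ge2$. For some $\alpha>0$ there is a solution $\varphi\in C([0,1);C^1)\cap L^\infty_{\rm loc}([0,1);C^{1,\alpha})$ of (1) with*
$$c(1-t)^{-1/2}\le\|\nabla\varphi_t\|_\infty\le C(1-t)^{-1/2}.$$
*For $d=2$ its datum is smooth away from one point. By Theorem 1(b), every dissipative solution with this datum has this singularity.*

The additional solutions in Theorem 2 are not claimed to be weak solutions. Theorem 3 leaves open blow-up from smooth data.

## 2. Proof of Theorem 1

Write $\beta=\nabla\psi$ and $G=\nabla\varphi$.

Part (b) follows from (a). Indeed, $\nabla\omega$ and $\pi$ are Calderón–Zygmund transforms of $\beta\otimes\beta$, so the John–Nirenberg inequality allows $K=c\|\beta\|_\infty^{-2}$. If $\beta$ is continuous, then $\beta\otimes\beta$ is a smooth tensor plus a uniformly small one, and every $K$ is allowed.

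### 2.1. The case $m=0$

This case follows from Brenier's estimate by mollification. Let $\beta^\ell,\omega^\ell$ be spatial mollifications at scale $\ell$. Put $b=G-\beta^\ell$, $w=v-\omega^\ell$ and
$$R_1=\partial_t\beta^\ell+\nabla(\omega^\ell\cdot\beta^\ell),\qquad R_2=\omega^\ell+\mathbb P\operatorname{div}(\beta^\ell\otimes\beta^\ell).$$
The main theorem of [1], after an additional mollification in time, gives
$$\|b_t\|^2+\int_0^te^{L(t-s)}\Big(\tfrac12\|w\|^2+2\langle b,R_1\rangle+2\langle w,R_2\rangle\Big)ds\le e^{Lt}\|b_0\|^2.$$
Its proof gives $L=C_d(\|\nabla\omega^\ell\|_\infty+\|\nabla\beta^\ell\|_\infty^2)$. By Jensen's inequality, $L\le C_dK^{-1}\log(1/\ell)+O(1)$.

Up to the projection $\mathbb P$, the residuals are sums of terms $f^\ell g^\ell-(fg)^\ell$ with $f$ bounded in $W^{1,4}$ and $g$ bounded in $L^4$. Hence $R_1$, $R_2$ and $b_0$ are $O(\ell)$ in $L^2$. Gronwall's lemma gives
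$$\|b_t\|^2+\int_0^t\|w\|^2\le C\ell^{\,2-C_dt/K}.$$
Letting $\ell\to0$ proves the claim.

### 2.2. A relative energy along trajectories

Let $m\ge1$. By DiPerna–Lions [8], $v$ and $\omega$ have measure-preserving, a.e. invertible flows $X_t$ and $Y_t$, which we lift to $\mathbb R^d$. It suffices to prove $X=Y$, because $\varphi_t\circ X_t=\varphi_0=\psi_t\circ Y_t$. Set
$$Z=Y_t\circ X_t^{-1},\qquad\xi=Z-\mathrm{id},\qquad A=(\nabla\omega)\circ Z.$$
The field $\xi$ is periodic with zero mean.

Let $D_t$ denote differentiation along $X$. Differentiating the transport equation gives $\partial_tG+v\cdot\nabla G=-\nabla v^TG$ in distributions. Since $G,\nabla v\in L^2_{t,x}$, the commutator lemma of [8] shows that this holds along almost every trajectory. The same applies to $\beta$ along $Y$. Thus
$$D_tG=-\nabla v^TG,\qquad D_t(\beta\circ Z)=-A^T(\beta\circ Z),\qquad D_t\xi=\omega\circ Z-v.\tag{3}$$

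With $\mathcal M$ the maximal operator, we will use the standard inequality
$$|f(x)-f(x')|\le C|x-x'|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(x')\big),\tag{4}$$
valid for $f\in H^1$ and $x,x'$ outside a null set.

**Lemma 4.** *Let $z\in L^\infty_tW^{1,\infty}_x$ be a velocity and $w=v-z$. Let $\gamma$ be bounded and absolutely continuous along trajectories, with $D_t\gamma=-\nabla z^T\gamma+f$ and $f\in L^2_{t,x}$. There is an absolutely continuous $e\ge\|G-\gamma\|^2$, with equality at $t=0$, such that*
$$\dot e+\tfrac12\|\nabla^mw\|^2\le C\big(\|\nabla z\|_\infty+\|\gamma\|_\infty^2\big)e+2\sqrt e\,\|f\|+2|\mathcal R|,$$
*where $\mathcal R=\langle\nabla^mz,\nabla^mw\rangle-\langle\gamma\otimes\gamma,\nabla w\rangle$ and the suprema are over space and time.*

*Proof.* Take $r=2\|\nabla z\|_\infty$. Define $\mathcal N$ by $\mathcal N(0)=\|G_0\|^2$ and
$$\dot{\mathcal N}=r(\mathcal N-\|G\|^2)-\|\nabla^mv\|^2+\|\nabla^mz\|^2-2\langle G,\nabla z\,G\rangle.$$
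Then (2) says that $\mathcal N\ge\|G\|^2$. Put $b=G-\gamma$ and
$$e=\mathcal N-2\langle G,\gamma\rangle+\|\gamma\|^2=(\mathcal N-\|G\|^2)+\|b\|^2.$$
By (3),
$$\dot e=r(\mathcal N-\|G\|^2)-\|\nabla^mw\|^2-2\langle b,\nabla z\,b\rangle+2\langle b,\nabla w\,\gamma\rangle-2\langle b,f\rangle-2\mathcal R.$$
Apply the inequalities of Young and Poincaré. ∎

### 2.3. The case $m\ge2$

Elliptic regularity gives $\omega\in L^\infty_tC^2_x$. Take $z=\omega$ and $\gamma=\beta\circ Z$. Then $f=(\nabla\omega-A)^T\gamma$ satisfies $\|f\|\le C\|\xi\|$. The equation for $\omega$, measure preservation and (4) give
$$|\mathcal R|=|\langle\gamma\otimes\gamma,(\nabla w)\circ Z-\nabla w\rangle|\le C\|\xi\|\,\|\nabla^2w\|.$$
Also $\frac d{dt}\|\xi\|\le\|w\|+C\|\xi\|$. Gronwall's lemma for $e+\|\xi\|^2$ gives $\xi=0$, proving (c).

### 2.4. A truncation lemma

The next lemma is a form of solenoidal Lipschitz truncation (compare [10]). The proof uses Bourgain's Calderón–Zygmund argument [11].

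**Lemma 5.** *If $u\in H^1$ is divergence-free and $\|(|\nabla u|-q)_+\|\le D$, there is a velocity $z$ with $\|\nabla z\|_\infty\le C_dq$ and $\|\nabla(u-z)\|\le C_dD$.*

*Proof.* Let $V\subset L^2$ be the space of gradients of divergence-free $H^1$ fields. Its orthogonal projection $\Pi$ is a Calderón–Zygmund operator. Let $f\in L^2$ and $g=\Pi f$. We claim there is $f'$ with
$$\Pi f'=g,\qquad\|f'\|_1\le C\|f\|_1,\qquad\|f'\|\le C\|g\|.$$

If $\|g\|\le\|f\|_1$, take $f'=g$. Otherwise take the Calderón–Zygmund decomposition $f=f_1+f_2$ at height $\|g\|^2/\|f\|_1$. The good part satisfies $\|f_1\|_1\le\|f\|_1$ and $\|f_1\|\le C\|g\|$. Hence $\|\Pi f_2\|=\|g-\Pi f_1\|\le C\|g\|$.

Outside a set of measure at most $C\|f\|_1^2/\|g\|^2$, the $L^1$ norm of $\Pi f_2$ is at most $C\|f\|_1$. On that set the same bound follows from Cauchy–Schwarz. So $f'=f_1+\Pi f_2$ proves the claim.

Since $\langle\nabla u,g\rangle=\langle\nabla u,f'\rangle$, every $g\in V$ satisfies
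$$\langle\nabla u,g\rangle\le Cq\inf_{\Pi f=g}\|f\|_1+CD\|g\|.$$
By Hahn–Banach, the right side is the support function of the weakly compact convex set
$$\{F\in V:\|F\|_\infty\le Cq\}+\{F\in V:\|F\|\le CD\}.$$
Therefore $\nabla u$ belongs to this set. ∎

### 2.5. The case $m=1$

We would like to test (2) with $\omega\circ Z$, but this field need not be Lipschitz or divergence-free. We first approximate $Z$ by a bi-Lipschitz map, using a relative version of the estimates of Crippa and De Lellis [9]. In this subsection $C$ depends only on $d$.

**Step 1: a bi-Lipschitz approximation.** Write $[f]=|f(x)-f(x')|/|x-x'|$. Put $\eta=1/(2d)$ and
$$Q(x,x')=\min(\eta,[\xi]),\qquad h(x)=C_d\sup_{R>0}\frac1{|B_R|}\int_{B_R(x)}Q(x,x')\,dx',\qquad\delta(t)=\|h\|.$$
If $R=|x-x'|$ and $x''\in B_R(x)\cap B_R(x')$, then $Q(x,x')\le Q(x,x'')+Q(x',x'')$. Averaging over $x''$ gives, for a suitable $C_d$,
$$Q(x,x')\le h(x)+h(x'),\qquad h\le C.$$

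Thus $\xi$ is $\eta$-Lipschitz on $\mathcal G=\{h<\eta/2\}$. Extend each component by McShane's formula to obtain a periodic field $\zeta$, taking $\zeta=0$ if $\mathcal G$ is null. Using essential infima makes $\zeta$ jointly measurable in $(t,x)$. Since $|\nabla\zeta|\le1/2$, the map $Z'=\mathrm{id}+\zeta$ is uniformly bi-Lipschitz.

At almost every density point of $\mathcal G$, letting $R\to0$ in the definition of $h$ gives $|\nabla\zeta|\le Ch$. Outside $\mathcal G$ we have $h\ge\eta/2$. Hence
$$|\nabla Z'-I|+1_{\{Z\ne Z'\}}\le Ch\quad\text{a.e.}\tag{5}$$

Fix $q\ge1$ and put
$$\varepsilon_q=\operatorname*{ess\,sup}_t\|\Theta^21_{\{\Theta\ge q\}}\|=O(e^{-Kq/4}),\qquad D(t)=q\delta(t)+\varepsilon_q.$$
Splitting at $\Theta=q$ gives $\|h\,\Theta\circ Z\|+\|h\,\Theta\circ Z'\|\le CD$. Set $\omega'=\omega\circ Z'$. By (5),
$$\|\nabla\omega'-A\|+\|(\Sigma\circ Z')\operatorname{cof}\nabla Z'-\Sigma\circ Z\|\le CD.\tag{6}$$

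**Step 2: the test field.** Since $\operatorname{tr}A=0$, (6) gives $\|\operatorname{div}\omega'\|\le CD$, so $\|\nabla\mathbb P\omega'-A\|\le CD$. Lemma 5 provides a velocity $z$ with
$$\|\nabla z\|_\infty\le C_dq,\qquad\|\nabla z-A\|\le CD.\tag{7}$$
To make $z$ measurable in time, choose the unique minimizer of $\|\nabla z-A\|$ under the first constraint. Put $w=v-z$.

**Step 3: the energy.** Let $\gamma$ be the projection of $\beta\circ Z$ onto the ball of radius $\sqrt q$. Where $|\beta\circ Z|^2<q$ we have $D_t\gamma=-A^T\gamma$, and everywhere $|D_t\gamma|\le|A|\,|\beta\circ Z|$. So Lemma 4 applies with $\|f\|\le C\sqrt q\,D$. Weak continuity of $\beta$ at $t=0$ and lower semicontinuity give $e(0)\le\varepsilon_q^2$.

Changing variables and using $\operatorname{div}\Sigma=0$,
$$\langle(\Sigma\circ Z')\operatorname{cof}\nabla Z',\nabla w\rangle=\langle\Sigma,\nabla(w\circ Z'^{-1})\rangle=0.$$
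Since $\operatorname{div}w=0$, we have $\mathcal R=\langle\nabla z-\gamma\otimes\gamma-(\pi\circ Z)I,\nabla w\rangle$. By (6) and (7), the first tensor here is within $CD$ of $(\Sigma\circ Z')\operatorname{cof}\nabla Z'$ in $L^2$. Hence $|\mathcal R|\le CD\|\nabla w\|$, and
$$\dot e+\tfrac14\|\nabla w\|^2\le Cqe+CD^2.\tag{8}$$

**Step 4: the growth of $\delta$.** Follow two trajectories $x=X_t(a)$ and $x'=X_t(a')$. For labels outside a null set, (4) shows that they never meet. So $Q(x,x')$ is absolutely continuous in time and vanishes initially.

On $\{Q=\eta\}$ its derivative vanishes a.e. On $\{Q<\eta\}$, (3) and (5) give
$$|\dot Q|\le[v-\omega\circ Z]+Q[v]\le2[v-\omega']+C\big(h(x)+h(x')\big)\big([\omega\circ Z]+[\omega\circ Z']\big).$$
There $[Z],[Z']\le2$. Also $\mathcal M|\nabla\omega|\le q+n_q$, where $n_q=\mathcal M(\Theta1_{\{\Theta\ge q\}})$. By (4),
$$|\dot Q|\le C\big(k(x)+k(x')\big),\qquad k=\mathcal M|\nabla(v-\omega')|+qh+n_q\circ Z+n_q\circ Z'.$$
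By (6) and (7), $\|k\|\le C(\|\nabla w\|+D)$.

Put $\bar k=\int_0^tk_s\circ X_s\circ X_t^{-1}\,ds$. Then $Q(x,x')\le C(\bar k(x)+\bar k(x'))$, so $h\le C(\bar k+\mathcal M\bar k)$. Therefore
$$\delta(t)\le\bar\delta(t):=C\int_0^t(\|\nabla w\|+D)\,ds.\tag{9}$$

**Step 5: conclusion.** By (8), (9) and Young's inequality, $y=e+q\bar\delta^2$ satisfies $\dot y\le Cqy+C\varepsilon_q^2$. Hence
$$\delta(t)^2\le Ce^{Cqt}\varepsilon_q^2=O\big(e^{(Ct-K/2)q}\big).$$
The left side does not depend on $q$. As in Yudovich's uniqueness argument, we let $q\to\infty$ and obtain $\delta(t)=0$ for $t\le K/(4C)$. Then $\xi_t$ is constant with zero mean, so $X_t=Y_t$. ∎

## 3. Proof of Theorem 2

We release energy by cutting thin layers with a Sobolev velocity. That such velocities can change topology is familiar from the theory of mixing [12].

**Lemma 6.** *There are $\Phi\in C_w([0,1];H^1)$ and a velocity $V\in L^\infty(0,1;H^1)$ on $\mathbb T\times\mathbb R$, supported in $|x_2|<1/2$ and solving the transport equation, with the following properties. The function $\Phi_0$ is smooth, has zero mean and depends only on $x_2$. Moreover,*
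$$\|\nabla\Phi_0\|^2=1,\qquad\|\nabla\Phi_1\|^2\le\frac1{2d}.$$

*Proof.* On $\mathbb R^2$ let $\Psi=x_1x_2|x|^{-4/5}$ and $W=(\partial_2,-\partial_1)(\chi\Psi)$. Here $\chi$ is a radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Then $|W|\le C|x|^{1/5}$ and $|\nabla W|\le C|x|^{-4/5}$, so $W\in H^1$. Its flow $\mathcal X_s$ conserves $\chi\Psi$ and is smooth and area-preserving on each open quadrant.

Put $s_0=1/(4\|W\|_\infty)$. We claim that
$$|\nabla\mathcal X_s(a)|\le C(1+|a_1a_2|^{-1/3})\qquad(|s|\le s_0).\tag{10}$$
If $|a|\ge3/4$, the trajectory avoids $B_{1/2}$ and (10) is clear.

Otherwise the trajectory $x(s)$ stays in $B_1$, and by symmetry we may assume it lies in the first quadrant. For $u=x_1-x_2$, direct calculation and conservation of $\Psi$ give
$$\dot u\ge\tfrac15|x|^{1/5},\qquad|x|\ge\max(|u|,r_0),\qquad r_0=|a_1a_2|^{5/6}.$$
Let $n=W^\perp/|W|^2$. The matrix $\nabla\mathcal X_s$ has determinant one and maps $W(a)$ to $W(x)$. So it maps $n(a)$ to $n(x)+\vartheta W(x)$ for a scalar $\vartheta$. Differentiating gives $|\dot\vartheta|\le C|\nabla W|/|W|^2\le C|x|^{-6/5}$. Hence
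$$|\vartheta|\le C\int_{\mathbb R}\max(|u|,r_0)^{-7/5}du\le Cr_0^{-2/5}.$$
Together with $cr_0^{1/5}\le|W|\le C$, this proves (10).

Take an even, nonzero, mean-zero $f\in C_c^\infty(-\epsilon,\epsilon)$ and set $\Phi_s=f((\mathcal X_{-s})_2)$. This function is even in both variables and equals $f(x_2)$ outside $B_2$. By (10) and reflection, it is bounded in $H^1_{\rm loc}$ for $0\le s\le s_0$.

For small $\epsilon$, $\Phi_{s_0}$ vanishes on $|x_1|\le\epsilon$. Indeed, $u$ crosses $[-\epsilon,\epsilon]$ in time at most $C\epsilon^{4/5}<s_0$. So a point of this strip in $B_{3/4}$ has $|(\mathcal X_{-s_0})_2|\ge\epsilon$. The other points of the strip move by at most $1/4$ and satisfy the same inequality.

Repeat this construction with a large period $L$ in $x_1$. In one period, $\Phi_{s_0}$ is supported in $[\epsilon,L-\epsilon]\times[-2,2]$. Now deform this box about its centre by $\operatorname{diag}(1/\lambda,\lambda)$, with $\lambda^2=8d$. This is achieved by a quadratic stream function, cut off inside $(0,L)\times(-3\lambda,3\lambda)$.

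The initial energy per period is $L\|f'\|^2$. The final energy is at most $C\lambda^2+\lambda^{-2}L\|f'\|^2$, with $C$ independent of $L$. Take $L$ large, then rescale space, time and amplitude. ∎

**The construction.** Let $C_0$ bound $\|\nabla\Phi_s\|^2$ and $\|V_s\|_{H^1}^2$. For $n\ge n_0$ set
$$h_n=\lceil e^{\kappa n}\rceil^{-1},\qquad b_n^2=h_n^{2-2m}\,n\log^2n,\qquad E_n=b_n^2h_n,\qquad\tau_n=\frac{4C_0}{n\log^2n}.$$
Choose $\kappa>0$ small and then $n_0$ large, so that
$$\sum h_n<1,\qquad H_n:=\sum_{k>n}E_k\ge4dC_0E_n.$$
Let $t_n=\sum_{k\ge n}\tau_k$, which decreases to $0$. Choose disjoint layers $|x_2-c_n|<h_n/2$. In layer $n$ put
$$\varphi=b_nh_n\Phi_s(y),\qquad v=h_n\dot s\,V_s(y),\qquad y=(x_1,x_2-c_n)/h_n.$$
Here $s$ increases linearly from $0$ to $1$ on $[t_{n+1},t_n]$ and is constant before and after. Both fields vanish outside the layers and are independent of $x_3,\dots,x_d$.

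The transport equation holds. Layer $n$ has initial energy $E_n$ and contributes at most $C_0h_n^{3-2m}/\tau_n=E_n/4$ to $D(t)=\int_0^t\|\nabla^mv\|^2$. The pair therefore lies in the required spaces.

**Verification of (2).** Let $P(t)$ be the energy in the layers that have started moving. On $[t_{n+1},t_n]$,
$$P\le C_0E_n+\frac{H_n}{2d},\qquad D\le\frac{E_n+H_n}4.$$
So $dP+D\le E_n+H_n$. It follows that, for all $t$,
$$\|G_t\|^2+(d-1)P(t)\le\|G_0\|^2-D(t).\tag{11}$$

The layers that have not moved contribute nothing to $\langle G\otimes G,\nabla z\rangle$, because $\int g(x_2)\partial_2z_2\,dx=0$ for divergence-free $z$. On the other layers, use that $\nabla z+\nabla z^T$ is traceless and at least $-rI$, hence at most $(d-1)rI$. By (11), the left side of (2) is at most
$$e^{-rt}(\|G_0\|^2-D(t))+\int_0^te^{-rs}\big(\dot D+r(\|G_0\|^2-D)\big)ds=\|G_0\|^2.$$

Thus $(\varphi,v)$ is dissipative, and by (11) it differs from $\psi=\varphi_0$ at every positive time. Waiting for any length of time before starting also preserves (11). This gives infinitely many solutions.

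Finally, $(\psi,0)$ is a stationary weak solution, with $\pi=-|\psi'|^2+\text{const}$ when $m=1$. In both cases $\Theta\le Cn\log^2n$ on layer $n$, which has measure at most $e^{-\kappa n}$, and $\Theta$ is bounded off the layers. This gives the stated integrability. ∎

## 4. Proof of Theorem 3

It suffices to treat $d=2$, since solutions extend trivially in additional variables.

We use many separated pieces, each stretched by the larger ones. This idea comes from the work of Elgindi [13] and of Córdoba, Martínez-Zoroa and Zheng [14] on the Euler equations. Here each piece starts as a thin column of eddies. We estimate only the derivative of $B$ along itself, and we choose the aspect ratios by a degree argument.

### 4.1. Preliminaries

For $B=(-\partial_2\varphi,\partial_1\varphi)$ and $F=B\cdot\nabla B$, equation (1) gives
$$-\Delta v=\mathbb PF,\qquad D_tB=\nabla v\,B,\qquad D_tF=\nabla v\,F+\nabla^2v[B,B].\tag{12}$$
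The last identity holds because $D_t$ commutes with $B\cdot\nabla$.

Smooth data have unique local smooth solutions [3, Theorem 2.2]. For noninteger $s>0$, the Schauder bound $\|\nabla v\|_{C^s}\le C\|B\|_\infty\|B\|_{C^s}$ and the usual transport estimate give
$$\|B_t\|_{C^s}\le C_s\|B_0\|_{C^s}\exp\Big(C_s\int_0^t\big(\|\nabla v\|_\infty+\|B\|_\infty^2\big)\Big).\tag{13}$$
So smooth solutions continue while this integral is finite. They depend continuously on their data, by Brenier's $L^2$ estimate and interpolation.

Near $0$, the periodic Stokes kernel differs by a smooth function from $\frac1{4\pi}(-I\log|x|+x\otimes x/|x|^2)$. Consequently,
$$|\nabla^jv(x)|\le C\|B\|^2\operatorname{dist}(x,\operatorname{supp}B)^{-1-j}\qquad(j=1,2),\tag{14}$$
$$\|\nabla v\|_\infty\le C\|F\|_4\,|\operatorname{supp}F|^{1/4},\qquad\|\nabla^2v\|_4\le C\|F\|_4.\tag{15}$$
If $B$ vanishes near $0$, then $\partial_1v_1(0)=\int\mathcal K:B\otimes B$. Here $\mathcal K=\mathcal K^0+O(1)$, where $\mathcal K^0$ is smooth off the origin and homogeneous of degree $-2$, and
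$$\mathcal K^0_{11}(x_1,0)=\frac1{4\pi x_1^2}>0.$$

### 4.2. The data

Fix a smooth $\chi$, even in each variable and supported in $\{1\le|\zeta_1|,|\zeta_2|\le2\}$. Define
$$g(\mu)=\frac12\int\mathcal K^0_{11}(\zeta_1,\mu^2\zeta_2)\,\chi(\zeta)^2\,d\zeta,$$
and normalize $\chi$ so that $g(0)=1$. Choose $C_1\ge2$ with $|g(\mu)|\le(C_1-1)\min(1,\mu^{-4})$. Put $\eta=1/(100C_1)$. Choose $M\ge1/\eta$ so that $|g(\mu)-1|\le\eta$ for $0\le\mu\le e^{-\eta M}$.

We will choose $\nu$ large and then $\epsilon$ small. Constants $C,c$ may depend on $M$ and $\nu$, but not on $\epsilon,n,N,T$. Constants $C_M$ are also independent of $\nu$. Set
$$\rho_n=(1+\epsilon)^n-1,\qquad S_n=\rho_{n+1}-\rho_n=\epsilon(1+\rho_n),\qquad r_n=\epsilon^{n+1}.$$

Fix $N$, and let $\ell=(\ell_0,\dots,\ell_N)$ range over the bounded open set
$$\mathcal O=\{\ell_0<1,\ \ \ell_n>-1,\ \ |\ell_{n+1}-\ell_n|<1\}.$$
With $\Lambda_n=e^{\ell_n-M}$, take the datum $\sum_{n=0}^N\varphi_n(0,\cdot)$, where
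$$\varphi_n(0,a)=\frac{\sqrt{S_n}\,r_n}{\nu\Lambda_n^2}\,\chi(\zeta)\cos(\nu\Lambda_n^2\zeta_2),\qquad\zeta=\Big(\frac{\Lambda_na_1}{r_n},\frac{a_2}{\Lambda_nr_n}\Big).$$
The mean of $\varphi$ plays no role. For small $\epsilon$ the supports are disjoint, lie near $0$, and have area at most $4r_n^2$.

Transport each piece by the flow $X$ of the full solution. Let $B_n$ and $F_n$ be its fields, and let $v_n=(-\Delta)^{-1}\mathbb PF_n$, so that $v=\sum v_n$. Differentiation gives
$$B_n(0)=\frac{\sqrt{S_n}}{\Lambda_n}\Big(\chi\sin(\nu\Lambda_n^2\zeta_2)\,e_1+O(C_M/\nu)\Big),\qquad|\nabla B_n(0)|\le\frac{C\sqrt{S_n}}{r_n}.\tag{16}$$

The reflection symmetries persist. Hence the $i$-th component of $v_n$ vanishes on $\{x_i=0\}$, and $\nabla v_n(t,0)=s_n(t)\operatorname{diag}(1,-1)$. Define
$$\sigma_n=\sum_{k<n}s_k,\qquad\lambda_n(t)=\exp\int_0^t\sigma_n,\qquad\mu_n=\frac{\Lambda_n}{\lambda_n},\qquad\kappa_n=\frac{S_n}{\mu_n}.$$

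Let $\mathcal U$ be the set of $(T,\ell)\in[0,1]\times\mathcal O$ for which the smooth solution exists on $[0,T]$ and
$$|s_n-S_ng(\mu_n)|<\eta S_n(e^M\mu_n)^{-4}\qquad(0\le t\le T,\ n\le N).\tag{17}$$
This set is relatively open. On it define the continuous map
$$\mathcal F(T,\ell)=\Big(\ell_n-\int_0^T\sigma_n\,dt\Big)_{n\le N}.$$

**Proposition 7.** *Suppose $(T,\ell)\in\mathcal U$ and $\mathcal F(T,\ell)=0$. Write $\tau=T-t$. Then (17) holds with $\eta/2$ in place of $\eta$, and*
$$\sigma_n\ge0,\qquad\mu_n\ge c(1+\rho_n\tau)^2,\qquad\tfrac12\le\frac{\mu_{n+1}}{\mu_n}\le2,\qquad\|\nabla v_n\|_\infty+\|B_n\|_\infty^2\le C\kappa_n.$$

### 4.3. Proof of Proposition 7

**Step 1: the strain at the origin.** Put $y_n=\int_t^T\sigma_n$. Since $\mathcal F=0$, we have $\mu_n=e^{y_n-M}$. If $y_k\ge0$, then (17) gives
$$|s_k|\le C_1S_k\min(1,\mu_k^{-4}),\qquad\text{and}\qquad|s_k-S_k|\le2\eta S_k\ \text{ if }y_k\le(1-\eta)M.\tag{18}$$
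Let $p_n=\rho_n\tau/M$ and $p_*=1-3\eta$. We prove by induction on $n$, for all $\tau\in[0,T]$, that
$$|\sigma_n-\rho_n|\le2\eta\rho_n\ \text{ if }p_n\le p_*,\qquad\sigma_n\ge\frac M{2\tau}\ \text{ if }p_n>p_*.\tag{19}$$

This is trivial for $n=0$. Assume it for $k<n$. Integrating in $\tau$ gives $y_k\ge0$ and
$$y_k\le(1-\eta)M\ \text{ if }p_k\le p_*,\qquad y_k\ge M\big(1-5\eta+\tfrac12\log p_k\big)\ \text{ if }p_k>p_*.$$
The first case of (19) now follows from (18).

For the second case, note that $S_k=(M/\tau)(p_{k+1}-p_k)$ and $p_{k+1}-p_k\le\epsilon(1+p_k)$. Split the sum $(\tau/M)\sigma_n$ into three parts.

* The terms with $p_k\le p_*$ contribute at least $(1-2\eta)p_*\ge1-5\eta$.
* Those with $p_*<p_k<e^{20\eta}$ contribute at most $C_1(e^{20\eta}+3\epsilon-p_*)\le26C_1\eta$ in absolute value.
* Those with $p_k\ge e^{20\eta}$ have $\mu_k^{-4}\le p_k^{-M}$. Once $(1+2\epsilon)^M\le2$, they contribute at most $2C_1\int_1^\infty p^{-M}dp\le3C_1\eta$ in absolute value.

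The total is at least $1-5\eta-0.29>1/2$, proving (19).

It follows that $\sigma_n\ge\frac12\rho_n/(1+\rho_n\tau/M)$. Integrating, and using $M\ge4$, gives $\mu_n\ge c(1+\rho_n\tau)^2$. Therefore
$$\int_0^T\kappa_n\,dt\le C\epsilon(1+\rho_n)\int_0^1\frac{d\tau}{(1+\rho_n\tau)^2}=C\epsilon.\tag{20}$$
Since $|s_n|\le C\kappa_n$, we also get $|\log(\mu_{n+1}/\mu_n)|\le C\epsilon\le\log2$. The lengths $L_n=r_n\mu_n$ thus satisfy
$$L_0\le\epsilon,\qquad L_{n+1}\le2\epsilon L_n,\qquad r_n\le CL_n,\qquad\tfrac14\le\kappa_{n+1}/\kappa_n\le4.\tag{21}$$

**Step 2: each piece follows a linear flow.** By (16), there is a constant $C_*$ such that the bounds
$$\|B_n\|_\infty\le2C_*\frac{\sqrt{S_n}}{\mu_n},\qquad\|F_n\|_4\le2C_*\frac{\kappa_n}{\sqrt{r_n}}\tag{22}$$
hold initially with $C_*$ in place of $2C_*$. Consider a time interval $[0,t_1]\subset[0,T]$ on which, for all $n$, (22) holds and
$$\Big|\log\frac{X_1(t,a)}{\lambda_na_1}\Big|+\Big|\log\frac{\lambda_nX_2(t,a)}{a_2}\Big|\le1\qquad(a\in\operatorname{supp}\varphi_n(0)).\tag{23}$$
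Then piece $n$ lies in an annulus $\mathcal A_n=\{L_n/3\le|x|\le C_ML_n\}$. Moreover $\|B_n\|_\infty^2\le C\kappa_n$ and $\|B_n\|^2\le C\kappa_nL_n^2$. By (15),
$$\|\nabla v_n\|_\infty\le C\kappa_n,\qquad\|\nabla^2v_n\|_4\le C\kappa_n/\sqrt{r_n}.$$
On $\mathcal A_n$, (14) gives
$$|\nabla v_k-\nabla v_k(0)|+L_n|\nabla^2v_k|\le C\kappa_kL_n/L_k\qquad(k<n),$$
$$|\nabla v_k|+L_n|\nabla^2v_k|\le C\kappa_k(L_k/L_n)^2\qquad(k>n).$$
Put $w_n=v-\sigma_n(x_1,-x_2)$. Summing with (21), we obtain
$$|\nabla w_n|\le C\kappa_n\ \text{ on }\mathcal A_n,\qquad\|\nabla^2v\|_{L^4(\operatorname{supp}\varphi_n)}\le C\kappa_n/\sqrt{r_n}.$$

The component $(w_n)_i$ vanishes on $\{x_i=0\}$. A point $x$ is joined to this axis by an arc of the circle of radius $|x|$, of length at most $\frac\pi2|x_i|$. Hence $|(w_n)_i|\le C\kappa_n|x_i|$ on $\mathcal A_n$. By (20), the left side of (23) is at most $C\epsilon$.

Next, (12) gives
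$$D_t\frac{B_n}{\lambda_n}=\big(\operatorname{diag}(0,-2\sigma_n)+O(\kappa_n)\big)\frac{B_n}{\lambda_n},\qquad\frac d{dt}\frac{\|F_n\|_4}{\lambda_n}\le C\kappa_n\frac{\kappa_n(0)}{\sqrt{r_n}}.$$
Since $\sigma_n\ge0$, (20) improves the constant $2C_*$ in (22) to $C_*+C\epsilon$. By continuity, all these bounds hold on $[0,T]$.

**Step 3: improving (17).** Step 2 and (16) give, on piece $n$,
$$X=r_n(\zeta_1/\mu_n,\ \mu_n\zeta_2)+O(\epsilon L_n),$$
$$B_n\circ X=\frac{\sqrt{S_n}}{\mu_n}\Big(\chi\sin(\nu\Lambda_n^2\zeta_2)\,e_1+O(C_M/\nu+C\epsilon)\Big).$$
Insert these in $s_n=\int\mathcal K:B_n\otimes B_n$, using $dx=r_n^2\,d\zeta$. This yields
$$s_n=S_n\int\mathcal K^0_{11}(\zeta_1,\mu_n^2\zeta_2)\,\chi^2\sin^2(\nu\Lambda_n^2\zeta_2)\,d\zeta+O\big((C_M/\nu+C\epsilon)S_n\mu_n^{-4}\big).$$
The function $\mathcal K^0_{11}(\zeta_1,\mu_n^2\zeta_2)\chi^2$ has $\zeta_2$-derivative at most $C_M\mu_n^{-4}$, and $\Lambda_n\ge e^{-M}$. One integration by parts therefore replaces $\sin^2$ by $1/2$ within the same error. Choosing $\nu$ large and then $\epsilon$ small gives (17) with $\eta/2$. ∎

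### 4.4. Choice of the aspect ratios

The zero set of $\mathcal F$ is compact in $\mathcal U$. Indeed, at a zero, Proposition 7 gives
$$\ell_0=0,\qquad\ell_n\ge0,\qquad|\ell_{n+1}-\ell_n|\le\log2.$$
It also bounds $\|\nabla v\|_\infty+\|B\|_\infty^2$ uniformly over all zeros, for fixed $N$. By (13), a limit of zeros has a smooth solution on its closed time interval. The margin $\eta/2$ ensures that this limit satisfies (17).

At $T=0$ we have $\mathcal F(0,\ell)=\ell$. The calculation of Step 3 at $t=0$ shows that $(0,0)\in\mathcal U$. By homotopy invariance of the Brouwer degree, $\mathcal F(T,\cdot)$ has degree one at $0$ on the slice $\{\ell:(T,\ell)\in\mathcal U\}$, for every $T\in[0,1]$. Hence there is a zero with $T=1$. Call the corresponding solution $\varphi^N$.

### 4.5. The limit $N\to\infty$

Now $\epsilon$ is fixed, and constants may depend on it. With $\tau=1-t$, Proposition 7 gives
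$$\|\nabla v^N\|_\infty+\|B^N\|_\infty^2\le C\sum_n\frac{\rho_{n+1}-\rho_n}{(1+\rho_n\tau)^2}\le\frac C\tau.\tag{24}$$
It also gives $c(1+\epsilon)^{2n}\le\Lambda_n\le2^n$. By (16),
$$\|B_n(0)\|_\infty\le C(1+\epsilon)^{-3n/2},\qquad\|\nabla B_n(0)\|_\infty\le C(2/\epsilon)^n.$$
By interpolation, $\sum_n\|B_n(0)\|_{C^\alpha}$ is bounded independently of $N$ for some $\alpha>0$.

By (13) and (24), $\varphi^N$ is bounded in $L^\infty(0,t;C^{1,\alpha})$ for each $t<1$. The transport equation bounds $\partial_t\varphi^N$. So a subsequence converges in $C([0,t];C^1)$, for every $t<1$, to a solution $\varphi$ of (1). The upper bound of Theorem 3 follows from (24).

We may assume that each $\Lambda_n$ converges along this subsequence. The initial pieces are smooth and their supports shrink to the origin, so $\varphi_0$ is smooth elsewhere.

For the lower bound, fix $\tau\in(0,1]$ and choose $n$ with $1\le\rho_n\tau\le2$. For $N\ge n$ we have $p_n\le p_*$, so Step 1 gives $s_n\ge S_n/2\ge\epsilon/(2\tau)$. On the other hand, (14) gives
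$$|s_n|\le C\|B_n\|_\infty^2\,r_n^2/L_n^2\le C\|B^N\|_\infty^2.$$
Letting $N\to\infty$ yields $\|\nabla\varphi_t\|_\infty^2\ge c/(1-t)$. ∎
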